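\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\cA{\mathcal{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}
\newcommand\fh{\mathfrak{h}}
\newcommand\ep{\varepsilon}
\newcommand\ot{\otimes}
\newcommand\RE{\mathrm{Re}\,}
\newcommand\IM{\mathrm{Im}\,}
\newcommand\tr{\mathrm{tr}}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}

\begin{document}
\title{Classification of Toeplitz CAR flows}
\author{Claude}
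\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to cocycle conjugacy the Toeplitz CAR flows whose symbols satisfy a Dini condition.
This class contains Powers' original $E_0$-semigroup of type III.
Two such flows are cocycle conjugate if and only if their symbols agree modulo square integrable functions after a constant Bogoliubov transformation, and it suffices that one of the two symbols satisfies the condition.
We construct Weyl gauge cocycles for these flows and show that every isomorphism of their product systems is a Weyl cocycle times a quasi-free isomorphism.
In consequence the size of the symbol is an invariant, and the gauge group is an extension of an explicit compact group by a Heisenberg group.
\end{abstract}

\maketitle

\section{Introduction}

The basic problem about $E_0$-semigroups, the continuous one-parameter semigroups of unital normal endomorphisms of $\B(\cH)$, is to classify them up to cocycle conjugacy.
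According to their supply of units they fall into types I, II and III.
Arveson solved the problem in type I, where the index is a complete invariant (\cite{Ar}, \cite{Arv}).
In type III there are no units, and the index carries no information.

The first example of type III was found by Powers \cite{Po}.
It is induced by the shift of $L^2((0,\infty),\C^2)$ in a quasi-free representation of the canonical anticommutation relations (CAR).
The covariance of this representation is the Toeplitz operator with symbol
\begin{equation}\label{powers}
\Phi_\theta(\lambda)=\frac12\begin{pmatrix}1&e^{i\theta(\lambda)}\\ e^{-i\theta(\lambda)}&1\end{pmatrix},
\end{equation}
where $\theta(\lambda)=(1+\lambda^2)^{-1/5}$.
Arveson extended the construction to general projection valued symbols $\Phi:\R\to M_n(\C)$ (\cite[Chapter 13]{Arv}), and the resulting $E_0$-semigroups $\alpha^\Phi$ are called Toeplitz CAR flows.
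A bosonic family of type III examples was discovered by Tsirelson \cite{T}.
It was recast in terms of sum systems by Bhat and Srinivasan \cite{BS}, and developed into the theory of generalized CCR flows by Izumi and Srinivasan (\cite{IS1}, see also \cite{I}).
For a recent construction using random sets, see \cite{F}.

The closest earlier work is \cite{IS2}, where Izumi and Srinivasan carried the methods of \cite{IS1} over to the CAR flows.
They proved that $\alpha^\Phi$ is of type I if $\Phi$ differs from a constant by a square integrable function, and of type III otherwise.
They also proved that the functions $\theta(\lambda)=(1+\lambda^2)^{-\nu}$, $0<\nu\leq 1/4$, give mutually non-cocycle conjugate flows.
These results do not tell whether $\theta$ and $2\theta$ give the same class, whether the size $n$ is an invariant, or what the gauge group of Powers' example is.

In this paper we answer these questions by giving a complete invariant.
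Put $\tilde\Phi(\lambda)=\Phi(\lambda)\oplus(1-\overline{\Phi(-\lambda)})$.
Suppose that $\Phi$ satisfies a Dini condition (Definition \ref{dini}), which asks for logarithmically more than what is needed to define $\alpha^\Phi$ and holds for all the functions $\theta$ above.
We show that an arbitrary Toeplitz CAR flow $\alpha^\Psi$ is cocycle conjugate to $\alpha^\Phi$ if and only if the two symbols have the same size and
$$\int_{-\infty}^\infty\|\tilde u\tilde\Psi(\lambda)\tilde u^*-\tilde\Phi(\lambda)\|_2^2\,d\lambda<\infty
\quad\text{for some unitary }\tilde u=\begin{pmatrix}u_1&u_2\\ \overline{u_2}&\overline{u_1}\end{pmatrix}$$
(Theorem \ref{main}).
We also determine all the isomorphisms, and hence the gauge group (Theorem \ref{gauge}).
We do not know whether the Dini condition can be dropped.
Without it we obtain the classification only for isomorphisms that preserve parity.

The difficulty is that cocycle conjugacy sees neither the fermion fields nor their parity.
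The type I criterion of \cite{IS1} is proved by following Weyl gauge cocycles through an isomorphism, and a CAR flow does not come with such cocycles.
We proceed as follows.
On a short interval the flow has an approximate vacuum and a number operator (Section \ref{local}).
An isomorphism preserves the number of particles asymptotically, as the interval shrinks (Section \ref{number}).
A contraction argument over dyadic scales then shows that an automorphism which is asymptotically trivial in this sense is a Weyl cocycle (Section \ref{cocycles}).
The Weyl cocycles are obtained by deleting the parity strings from the fermion fields, an idea that goes back to Jordan and Wigner and, in the Fock case, to Hudson and Parthasarathy \cite{HP}.
Approximate vacua of small sets were used by Tsirelson in \cite{T}, and Lemma \ref{addit} concerns an approximate version of the addits of \cite{BLM}.
It follows that the two parities differ by a Weyl cocycle, whose square root conjugates one to the other.
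The rest is algebra (Section \ref{classification}).

We close the introduction with the definitions that we need, referring to \cite{Arv} for details.
The product system of an $E_0$-semigroup $\alpha$ on $\cM=\B(\cH)$ consists of the Hilbert spaces
$$E(t)=\{T\in\cM;\ \alpha_t(Z)T=TZ\ \text{ for all }Z\in\cM\},\qquad \inpr{T}{S}1=S^*T.$$
Multiplication identifies $E(s)\ot E(t)$ with $E(s+t)$.
The algebra $\cA(t)=\alpha_t(\cM)'$ acts on $E(t)$ by left multiplication and is thereby identified with $\B(E(t))$.
For $A\in\cA(s)$ and $B\in\cA(t)$, the element $A\alpha_s(B)$ of $\cA(s+t)$ becomes $A\ot B$.

\begin{definition}
An isomorphism of product systems is a Borel family of unitaries $V(t):E'(t)\to E(t)$ with $V(s+t)=V(s)\ot V(t)$.
A gauge cocycle is a strongly continuous family of unitaries $U(t)\in\cA(t)$ with $U(s+t)=U(s)\alpha_s(U(t))$.
\end{definition}

Two $E_0$-semigroups are cocycle conjugate if and only if their product systems are isomorphic.
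The automorphisms of $E$ are exactly the gauge cocycles, and they form the gauge group.
Since $\bigcap_{t>0}\cA(t)=\C$, a bounded family $Z_t\in\cA(t)$ has only scalar weak cluster points as $t\to0$.
Hence, for contractions $Z_t\in\cA(t)$ and any normal state $\omega$,
\begin{equation}\label{tail}
\omega(Z_t)\to1\quad\Longrightarrow\quad Z_t\to1\text{ strongly}.
\end{equation}

\section{Preliminaries and notation}

Inner products are linear in the first variable.
When a complex Hilbert space is regarded as a real one, we write $(f,g)=\RE\inpr{f}{g}$.
The trace norm and the Hilbert--Schmidt norm are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.
The letter $C$ stands for constants depending only on the symbols under discussion, and further dependence is shown by a subscript.

A representation of the CAR over a real Hilbert space $\fh$ is a real linear map $X$ from $\fh$ to self-adjoint operators with $\{X(f),X(g)\}=2(f,g)$, where braces denote the anticommutator.
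In particular $\|X(f)\|=\|f\|$.
The quasi-free state whose covariance is a skew-symmetric contraction $\Sigma$ vanishes on odd monomials, obeys Wick's formula, and satisfies
$$\omega(X(f)X(g))=(f,g)+i(\Sigma f,g).$$
Given a complex structure $J$, that is, a skew-symmetric orthogonal operator, put $b(f)=(X(f)+iX(Jf))/2$.
If $X$ is irreducible and a unit vector $\xi$ is annihilated by all $b(f)$, then $X$ is the Fock representation for $J$.
It acts on the exterior algebra of the complex Hilbert space $(\fh,J)$, the map $f\mapsto X(f)\xi$ identifies $\fh$ with the one-particle space, and the number operator is $\sum_k b(f_k)^*b(f_k)$ for any complex orthonormal basis $\{f_k\}$.
The Fock representations for $J$ and $J'$ are unitarily equivalent if and only if $J-J'$ is a Hilbert--Schmidt operator (\cite{SS}, \cite{Ara}).

The next lemma is standard, but we need the one-sided estimate in (ii).

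\begin{lemma}\label{quadratic}
Let $X$ be the Fock representation for $J$, with vacuum $\xi$ and number operator $N$.
Let $D$ be a skew-symmetric Hilbert--Schmidt operator with $DJ=-JD$.
There is a skew-adjoint operator $Q=Q(D)$, linear in $D$ on finite particle vectors, such that $e^{Q}X(f)e^{-Q}=X(e^Df)$ and the following hold.
\begin{itemize}
\item[(i)] $\|Q\xi\|=\|D\|_2/2$, $\|Q\|\leq\|D\|_1$, and $\|Q\psi\|\leq\|D\|_2\|(N+1)^{1/2}\psi\|$.
\item[(ii)] Suppose that $D$ interchanges the summands of a $J$-invariant orthogonal decomposition $\fh=\fh^0\oplus\fh^1$.
Then in the last estimate $N$ may be replaced by the number operator of either summand, and $Q\xi$ has one particle in each summand.
\item[(iii)] $\|(e^QNe^{-Q}-N)\psi\|\leq C(\|D\|_2+\|D\|_2^2)\|(N+1)^{1/2}\psi\|$.
\end{itemize}
\end{lemma}

\begin{proof}
By diagonalizing $D^2$ we find a complex orthonormal family $\{f_k,f_k'\}$ and $d_k>0$ such that $Df_k=d_kf_k'$, $Df'_k=-d_kf_k$, and $D$ vanishes on the orthogonal complement of its complex span.
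Then $4\sum d_k^2=\|D\|_2^2$.
In case (ii) the $f_k$ can all be taken in a prescribed summand, and the $f'_k$ then lie in the other.
Put $c_k=b(f_k)$, $c'_k=b(f'_k)$, $A=\sum d_kc_kc'_k$ and $Q=A^*-A$.
One checks that $[Q,X(f)]=X(Df)$ and $\inpr{Q\xi}{\xi}=0$.
These two relations determine $Q$, which gives linearity.
The Schwarz inequality and the CAR give
$$\|A\psi\|^2\leq\sum d_k^2\cdot\sum\|c_k\psi\|^2,\qquad
AA^*-A^*A=\sum d_k^2(1-c_k^*c_k-c_k'^*c'_k).$$
This proves (i) and (ii).
The operator $e^Q$ is a product of commuting rotations, one for each pair of modes, and a $2\times2$ computation gives
$$e^QNe^{-Q}-N=\sum_k\big(2\sin^2d_k\,(1-c_k^*c_k-c_k'^*c'_k)-\sin 2d_k\,(c_kc'_k+c_k'^*c_k^*)\big).$$
The same estimates now give (iii), first on vectors involving finitely many modes, and then on the domain of $N$, for which these vectors form a core.
\end{proof}

A symbol of size $n$ is a measurable function $\Phi$ from $\R$ to the projections in $M_n(\C)$.
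The Fourier multiplier with symbol $\Phi$ is the convolution with a tempered distribution $\varphi$.
The symbol is called admissible if
$$\iint\frac{\|\Phi(p)-\Phi(q)\|_2^2}{|p-q|^2}\,dp\,dq<\infty.$$
Equivalently, $\varphi$ is a function away from the origin and $\int|x|\|\varphi(x)\|_2^2dx<\infty$.
We then put
$$\eta(r)=\int_{\R\setminus\{0\}}\min(|x|,r)\|\varphi(x)\|_2^2\,dx,\qquad \ep_j=\eta(2^{-j})^{1/2}+2^{-j/2}.$$
Admissibility implies that $\ep_j$ decreases to $0$.

\begin{definition}\label{dini}
An admissible symbol is a Dini symbol if $\int_0^1\eta(r)^{1/2}\,dr/r<\infty$, or equivalently $\sum_j\ep_j<\infty$.
In that case we write $\tau_j=\sum_{l\geq j}\ep_l$.
\end{definition}

For instance, if $\int|x|\log^p(2+1/|x|)\|\varphi(x)\|_2^2dx<\infty$ for some $p>2$, then $\eta(r)=O(\log^{-p}(1/r))$ and $\Phi$ is a Dini symbol.

Let $\Sigma_\Phi$ be the Fourier multiplier with symbol $i(1-2\Phi)$, regarded as a complex structure on the real Hilbert space $L^2(\R,\C^n)$.
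Let $\omega$ be the quasi-free state over $L^2((0,\infty),\C^n)$ whose covariance is the compression of $\Sigma_\Phi$, and let $x(f)$ be the fields in its GNS representation.
If $\Phi$ is admissible, the fields generate a type I factor $\cM$, and the shift $S_t$ induces an $E_0$-semigroup $\alpha^\Phi$ on $\cM$ with $\alpha^\Phi_t(x(f))=x(S_tf)$ (\cite[Chapter 13]{Arv}, \cite{IS2}).
This is the Toeplitz CAR flow of $\Phi$.
The state $\omega$ is normal on $\cM$ and invariant under the flow.

For a real linear map $u:\C^{n'}\to\C^n$, written $uz=u_1z+u_2\bar z$, let $\tilde u$ be the block matrix displayed in the introduction.
We let $u$ act pointwise on functions.
For admissible symbols $\Phi$, $\Psi$ of sizes $n$, $n'$, we denote by $\cO(\Psi,\Phi)$ the set of real linear isometries $u$ of $\C^{n'}$ onto $\C^n$ with $\tilde u\tilde\Psi-\tilde\Phi\tilde u\in L^2(\R)$.

\begin{lemma}\label{L2}
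A surjective real linear isometry $u$ belongs to $\cO(\Psi,\Phi)$ if and only if the compression of $u\Sigma_\Psi-\Sigma_\Phi u$ to $(0,t)$ is a Hilbert--Schmidt operator for some, equivalently every, $t>0$.
\end{lemma}

\begin{proof}
Complexify by $f\mapsto f\oplus\bar f$.
Then $u$ becomes $\tilde u$ and $\Sigma_\Phi$ becomes the multiplier $i(1-2\tilde\Phi)$.
So the operator in question is the convolution with a distribution $k$ whose Fourier transform is $-2i(\tilde u\tilde\Psi-\tilde\Phi\tilde u)$.
Its compression is Hilbert--Schmidt if and only if $k$ is a function on $(-t,t)$ with $\int_{-t}^t(t-|x|)\|k(x)\|_2^2dx<\infty$.
By admissibility $k$ is square integrable outside every neighborhood of $0$, so this means $k\in L^2(\R)$.
\end{proof}

\section{Toeplitz CAR flows and local vacua}\label{local}

Fix an admissible symbol $\Phi$, and let $E$ be the product system of $\alpha=\alpha^\Phi$.
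Let $\fh(t)$ be the real Hilbert space $L^2((0,t),\C^n)$, and $\Sigma(t)$ the compression of $\Sigma_\Phi$ to it.
We identify $\fh(s+t)$ with $\fh(s)\oplus\fh(t)$ by the shift.
The grading $x(f)\mapsto-x(f)$ preserves $\omega$.
It therefore extends to $\cM$, where it is implemented by a self-adjoint unitary $\Gamma$.
We set
$$P(t)=\Gamma\alpha_t(\Gamma),\qquad X(t;f)=x(f)\alpha_t(\Gamma),\quad f\in\fh(t).$$

\begin{lemma}\label{fields}
The family $P$ is a self-adjoint gauge cocycle, and $X(t;\cdot)$ is an irreducible representation of the CAR on $E(t)$ which anticommutes with $P(t)$.
In this representation $\omega$ is the quasi-free state with covariance $\Sigma(t)$, and
\begin{equation}\label{JW}
X(s+t;f\oplus g)=X(s;f)\ot P(t)+1\ot X(t;g).
\end{equation}
\end{lemma}

\begin{proof}
The grading commutes with $\alpha$, so $\alpha_t(\Gamma)$ is an even element of $\alpha_t(\cM)$.
Hence it commutes with $\Gamma$ and with $x(f)$ for $f\in\fh(t)$, while it anticommutes with $x(g)$ for $g$ supported in $(t,\infty)$.
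This shows that $P(t)$ and $X(t;f)$ lie in $\cA(t)$, and it gives the algebraic relations.
For (\ref{JW}) use $\alpha_{s+t}(\Gamma)=\alpha_s(\Gamma)\alpha_s(P(t))$.
The $X(t;f)$ together with $\alpha_t(\cM)$ generate $\cM$, which proves irreducibility.
Finally, an even monomial in the $X(t;f)$ equals the same monomial in the $x(f)$, and an odd one is an odd element of $\cM$.
\end{proof}

\begin{lemma}\label{vacuum}
For small $t$, the polar part $J(t)$ of $\Sigma(t)$ is a complex structure with $\|J(t)-\Sigma(t)\|_1\leq8\eta(t)$, and $X(t;\cdot)$ is the Fock representation for $J(t)$.
Its number operator satisfies $P(t)=(-1)^{N(t)}$, $\omega(N(t))\leq2\eta(t)$ and $\omega(N(t)^2)\leq C$.
\end{lemma}

\begin{proof}
Let $I=(0,t)$.
Since $\Sigma_\Phi$ is orthogonal,
$$\tr(1-|\Sigma(t)|^2)=\|1_{\R\setminus I}\Sigma_\Phi1_I\|_2^2=8\eta(t).$$
This gives the assertions on $J(t)$.
Take a complex orthonormal basis $\{f_k\}$ of eigenvectors of $|\Sigma(t)|$.
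The commuting projections $b(f_k)^*b(f_k)$ are independent in the state $\omega$, with means $(1-(|\Sigma(t)|f_k,f_k))/2$.
These means add up to at most $2\eta(t)<1$.
So the $b(f_k)$ have a common null vector, and the moment bounds hold.
By irreducibility $P(t)=\pm(-1)^{N(t)}$.
The sign is $+$ for small $t$, because both $\omega(P(t))$ and $\omega((-1)^{N(t)})$ tend to $1$.
\end{proof}

From now on a subscript $j$ refers to $t=2^{-j}$.
Thus we have $\fh_j$, $X_j$, $P_j$, $\Sigma_j$, $J_j$, $N_j$, and the spaces $H_j=E(2^{-j})$ with $H_j=H_{j+1}\ot H_{j+1}$.
Let $\xi_j$ be the vacuum, $F^m_j$ the projection onto the $m$-particle space, and $e_j=F^0_j$.
We always take $j\geq j_0$, where $j_0$ is large and will be increased finitely many times.
By (\ref{JW}), $X_j$ is also the Fock representation for $\tilde J_j=J_{j+1}\oplus J_{j+1}$, with vacuum $\xi_{j+1}\ot\xi_{j+1}$ and number operator
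$$\tilde N_j=N_{j+1}\ot1+1\ot N_{j+1}.$$
Put $\rho_j=(\int_{0<|x|\leq2^{-j}}|x|\|\varphi(x)\|_2^2dx)^{1/2}$.
Splitting the integral $\eta(2^{-j})$ into dyadic pieces gives
\begin{equation}\label{rho}
\ep_j\leq C2^{-j/2}+C\sum_{l=0}^j2^{(l-j)/2}\rho_l.
\end{equation}

\begin{lemma}\label{bog}
There are a unitary $\cU_j$ on $H_j$ and an orthogonal operator $o_j$ on $\fh_j$ such that $\cU_jX_j(f)\cU_j^*=X_j(o_jf)$, $o_j\tilde J_j=J_jo_j$, $\|o_j-1\|\leq C\ep_j$, and the following hold.
\begin{itemize}
\item[(i)] $\|(\cU_j-1)\psi\|\leq C\ep_j\|(M+1)^{1/2}\psi\|$, both for $M=N_{j+1}\ot1$ and for $M=1\ot N_{j+1}$.
\item[(ii)] $\|(N_j-\tilde N_j)\psi\|\leq C\ep_j\|(N_j+1)\psi\|$.
\item[(iii)] $\cU_j(\xi_{j+1}\ot\xi_{j+1})=\xi_{j+1}\ot\xi_{j+1}+\kappa_j+O(\ep_j^2)$, where $\kappa_j$ lies in the range of $F^1_{j+1}\ot F^1_{j+1}$ and $\|\kappa_j\|\geq\rho_{j+1}/2-C\ep_j^2$.
\end{itemize}
\end{lemma}

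\begin{proof}
Let $\Sigma^{\mathrm{off}}$ be the off-diagonal part of $\Sigma_j$ with respect to $\fh_j=\fh_{j+1}\oplus\fh_{j+1}$.
From its kernel we get $8\rho_{j+1}^2\leq\|\Sigma^{\mathrm{off}}\|_2^2\leq C\ep_j^2$.
By Lemma \ref{vacuum}, $J_j-\tilde J_j$ equals $\Sigma^{\mathrm{off}}$ up to $O(\ep_j^2)$ in trace norm.
The orthogonal operator $-J_j\tilde J_j=1-(J_j-\tilde J_j)\tilde J_j$ is close to $1$, and conjugation by $\tilde J_j$ inverts it.
So $D=\frac12\log(-J_j\tilde J_j)$ is skew-symmetric and anticommutes with $\tilde J_j$, and $o_j=e^D$ satisfies $o_j\tilde J_j=J_jo_j$.
Up to $O(\ep_j^2)$ in trace norm, $D$ equals $-\frac12\Sigma^{\mathrm{off}}\tilde J_j$.
Thus its off-diagonal part $D^{\mathrm{off}}$ has Hilbert--Schmidt norm $\frac12\|\Sigma^{\mathrm{off}}\|_2+O(\ep_j^2)$, and its diagonal part has trace norm $O(\ep_j^2)$.

Apply Lemma \ref{quadratic} for $\tilde J_j$, and put $Q=Q(D)$ and $\cU_j=e^{Q}$.
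Then $\|Q-Q(D^{\mathrm{off}})\|\leq C\ep_j^2$, and (i) follows from $\|(\cU_j-1)\psi\|\leq\|Q\psi\|$.
Since $N_j=\cU_j\tilde N_j\cU_j^*$, we get (ii) with $\tilde N_j$ on the right-hand side, and then as stated because $\ep_j$ is small.
For (iii), take $\kappa_j=Q(D^{\mathrm{off}})(\xi_{j+1}\ot\xi_{j+1})$ and use $\|(e^Q-1-Q)\psi\|\leq\|Q^2\psi\|/2$.
\end{proof}

We choose the phases of the vacua, one after another, so that $\xi_j=\cU_j(\xi_{j+1}\ot\xi_{j+1})$.
For an operator $Z$ on $H_{j+1}$ with $Ze_{j+1}=e_{j+1}Z=0$, put
$$\Xi_j(Z)=\cU_j(Z\ot e_{j+1}+e_{j+1}\ot Z)\cU_j^*.$$
This defines an injective $*$-homomorphism from $\B(\xi_{j+1}^\perp)$ to $\B(\xi_j^\perp)$.
Lemma \ref{bog},(i) gives
\begin{equation}\label{Xi}
\|\Xi_j(Z)-Z\ot e_{j+1}-e_{j+1}\ot Z\|\leq C\ep_j\|Z\|,
\end{equation}
however many particles $Z$ involves.
We write $\Xi_{j,k}=\Xi_j\Xi_{j+1}\cdots\Xi_{k-1}$.
The next lemma says that a state whose excitation stays inside a single interval at every scale is a one-particle state.

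\begin{lemma}\label{diffuse}
Assume that $\Phi$ is a Dini symbol.
Then $\Xi_{j,k}(F^1_k)=F^1_j$, and $\Xi_{j,k}(1-e_k-F^1_k)\to0$ strongly as $k\to\infty$.
\end{lemma}

\begin{proof}
The restrictions $\ell^0_j,\ell^1_j$ of $o_j$ to the two summands are complex linear isometries from $(\fh_{j+1},J_{j+1})$ to $(\fh_j,J_j)$ with complementary ranges.
The maps $\psi\mapsto\cU_j(\psi\ot\xi_{j+1})$ and $\psi\mapsto\cU_j(\xi_{j+1}\ot\psi)$ are their second quantizations.
For a word $w\in\{0,1\}^{k-j}$, let $p_w$ be the range projection of the corresponding product $\ell_j^{w_1}\cdots\ell_{k-1}^{w_{k-j}}$.
Then $\sum_wp_w=1$, $p_w=p_{w0}+p_{w1}$, and $\Xi_{j,k}(F^m_k)$ is the projection onto $\bigoplus_w\bigwedge^m(p_w\fh_j)$ for $m\geq1$.
This proves the first assertion.

For $m\geq2$ we have
$$\|\Xi_{j,k}(F^m_k)(f_1\wedge\cdots\wedge f_m)\|^2\leq\max_w\|p_wf_1\|^2\,\|f_2\|^2\cdots\|f_m\|^2,$$
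so it suffices to show that $\max_w\|p_wf_1\|\to0$.
If this fails, K\"onig's lemma gives an infinite word along which the $p_w$ decrease to a non-zero projection $p$.
Let $I_w$ be the dyadic interval with address $w$.
Since $\|o_l-1\|\leq C\ep_l$, we have $\|p_w-1_{I_w}\|\leq C\tau_j\leq1/2$.
As $1_{I_w}\to0$ strongly, we get $\|p\|\leq1/2$, which is a contradiction.
\end{proof}

\section{Invariance of the particle number}\label{number}

In this section $\Phi$ is a Dini symbol, $\Psi$ is an admissible symbol, and the two product systems are identified by an isomorphism.
The objects coming from $\Psi$ are primed.

\begin{lemma}\label{vacua}
The symbol $\Psi$ is a Dini symbol, and $\sum_j\|e_j-e'_j\|<\infty$.
\end{lemma}

\begin{proof}
Let $d_j=\min_{z\in\T}\|\xi_j-z\xi'_j\|$, so that $\|e_j-e_j'\|\leq d_j$.
By Lemma \ref{vacuum} and (\ref{tail}), both $e_j\ot1$ and $e'_j\ot1$ converge strongly to $1$ on $E(1)$.
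Hence $|\inpr{\xi_j}{\xi'_j}|=\|e_je'_j\|\to1$, that is, $d_j\to0$.

Up to a phase, $\xi_{j+1}=c\xi'_{j+1}+w$ with $c\geq0$ and $w\perp\xi'_{j+1}$.
Here $c\to1$ and $\|w\|=(1+o(1))d_{j+1}$.
The distance from $\xi_{j+1}\ot\xi_{j+1}$ to $\T\xi'_j$ is at most $d_j+C\ep_j$.
To bound it from below, use Lemma \ref{bog},(iii) for $\Psi$, and look at the components in which exactly one factor, or both factors, are orthogonal to $\xi'_{j+1}$.
This gives the lower bound
$$(2c^2\|w\|^2+\|\kappa'_j\|^2)^{1/2}-\|w\|^2-C\ep_j'^2.$$
For large $j$ we conclude that
$$1.3\,d_{j+1}+0.05\,\rho'_{j+1}\leq d_j+C\ep_j+C\ep_j'^2.$$
Summing over $j_1\leq j\leq k$, we get
\begin{equation}\label{sumd}
\sum_{j=j_1}^k(d_{j+1}+\rho'_{j+1})\leq C+C\sum_{j=j_1}^k\ep_j'^2,
\end{equation}
where $C$ does not depend on $k$ or on the large integer $j_1$.
Together with (\ref{rho}) this yields $\sum_{j=j_1}^k\ep'_j\leq C_{j_1}+C\ep'_{j_1}\sum_{j=j_1}^k\ep'_j$.
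Choosing $j_1$ with $C\ep'_{j_1}\leq1/2$, we see that $\sum\ep'_j<\infty$.
Now (\ref{sumd}) gives $\sum d_j<\infty$.
\end{proof}

\begin{prop}\label{sectors}
For every $m\geq0$ we have $\|F^m_j-F'^m_j\|\to0$ as $j\to\infty$.
In consequence $\|(P_jP'_j-1)(N_j+1)^{-1}\|\to0$.
\end{prop}

\begin{proof}
The case $m=0$ is contained in Lemma \ref{vacua}, which also shows that $\beta_j=\ep_j+\ep'_j+\|e_{j+1}-e'_{j+1}\|$ is summable.
Write $e=e_{j+1}$ and $q=1-e$.
If $Z$ and $Z'$ are contractions supported on $\xi_{j+1}^\perp$ and $\xi_{j+1}'^\perp$ respectively, then (\ref{Xi}) gives
\begin{equation}\label{compare}
\Xi_j(Z)-\Xi'_j(Z')=Y\ot e+e\ot Y+O(\beta_j),\qquad Y=q(Z-Z')q.
\end{equation}
The two main terms have orthogonal supports, so their sum has norm at most $\|Z-Z'\|$.
By iteration,
$$\|\Xi_{j,k}(1-e_k)-\Xi'_{j,k}(1-e'_k)\|\leq\|e_k-e'_k\|+C\sum_{l\geq j}\beta_l.$$
Letting $k\to\infty$ and using Lemma \ref{diffuse} for both symbols, we obtain the case $m=1$.

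Let $m\geq2$, and assume the assertion for smaller values.
Put
$$G_j=\sum_{p=1}^{m-1}F^p_{j+1}\ot F^{m-p}_{j+1},\qquad K_{j,k}=F^m_j-\Xi_{j,k}(F^m_k).$$
By the induction hypothesis $\|G_j-G'_j\|\to0$.
The $K_{j,k}$ are projections, $K_{k,k}=0$, and $K_{j,k}\to F^m_j$ strongly as $k\to\infty$ by Lemma \ref{diffuse}.
Since $N_j=\cU_j\tilde N_j\cU_j^*$,
$$K_{j,k}=\Xi_j(K_{j+1,k})+\cU_jG_j\cU_j^*.$$
By Lemma \ref{bog},(i) the last term is $G_j+O_m(\ep_j)$.
Hence, up to an error $O_m(\beta_j)$, the difference $K_{j,k}-K'_{j,k}$ equals
$$Y\ot e+e\ot Y+(q\ot q)(G_j-G'_j)(q\ot q),$$
where $Y=q(K_{j+1,k}-K'_{j+1,k})q$.
This is an orthogonal direct sum, so
$$\|K_{j,k}-K'_{j,k}\|\leq\max\{\|K_{j+1,k}-K'_{j+1,k}\|,\|G_j-G'_j\|\}+C_m\beta_j.$$
Iterating and letting $k\to\infty$, we get
$$\|F^m_j-F'^m_j\|\leq\sup_{l\geq j}\|G_l-G'_l\|+C_m\sum_{l\geq j}\beta_l,$$
which tends to $0$.

Finally, $P_j=(-1)^{N_j}$ and $P'_j=(-1)^{N'_j}$ give $\|(P_jP'_j-1)F^m_j\|\leq2\|F^m_j-F'^m_j\|$.
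The part $N_j>M$ contributes at most $2/M$ to the norm in the last assertion, which therefore follows.
\end{proof}

\section{Additive cocycles}\label{cocycles}

Throughout this section $\Phi$ is a Dini symbol.
We identify $v\in\C^n$ with the constant function with value $v$, so that $\|X_j(v)\|=2^{-j/2}|v|$, and we put
$$\zeta_j(v)=i2^{j/2}X_j(v)\xi_j.$$
This is a one-particle vector of norm $|v|$, real linear in $v$.
By (\ref{JW}) and Lemma \ref{bog}, these vectors satisfy the hypothesis of the next lemma.

\begin{lemma}\label{addit}
Let $\chi_j\in\xi_j^\perp$ be a bounded sequence such that
$$\sum_j\|\chi_j-2^{-1/2}(\chi_{j+1}\ot\xi_{j+1}+\xi_{j+1}\ot\chi_{j+1})\|<\infty.$$
Then there is $v\in\C^n$ with $\|\chi_j-\zeta_j(v)\|\to0$.
\end{lemma}

\begin{proof}
Put $T_j\chi=2^{-1/2}\cU_j(\chi\ot\xi_{j+1}+\xi_{j+1}\ot\chi)$.
This is an isometry from $\xi_{j+1}^\perp$ to $\xi_j^\perp$ with $\Xi_j(Z)T_j=T_jZ$.
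By Lemma \ref{bog},(i) the numbers $\beta_j=\|\chi_j-T_j\chi_{j+1}\|$ are summable.
The vector $\chi_j$ is within $\sum_{l\geq j}\beta_l$ of $T_j\cdots T_{k-1}\chi_k$, which lies in the range of $\Xi_{j,k}(1-e_k)$.
Letting $k\to\infty$ in Lemma \ref{diffuse}, we get $\|(1-F^1_j)\chi_j\|\leq\sum_{l\geq j}\beta_l$.

Write $F^1_j\chi_j=iX_j(f_j)\xi_j$.
We have $F^1_jT_j=T_jF^1_{j+1}$ and
$$T_jX_{j+1}(f)\xi_{j+1}=2^{-1/2}X_j(o_j(f\oplus f))\xi_j.$$
Hence $\beta'_j=\|f_j-2^{-1/2}(f_{j+1}\oplus f_{j+1})\|$ is summable.
Decompose $f_j=2^{j/2}v_j+g_j$, where $v_j$ is constant and $g_j$ has mean zero.
Then $|v_j-v_{j+1}|\leq\beta'_j$, so $v_j$ converges to some $v$.
Moreover $g_j$ is within $\sum_{l\geq j}\beta'_l$ of $2^{(j-k)/2}(g_k\oplus\cdots\oplus g_k)$.
The latter function is bounded in norm and has mean zero on every dyadic interval of length $2^{-k}$, so it tends weakly to $0$ as $k\to\infty$.
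Thus $\|g_j\|\leq\sum_{l\geq j}\beta'_l\to0$.
\end{proof}

We measure the distance from a unitary $U$ on $H_j$ to the scalars by
$$a(U)=\min_{z\in\T}\|(U-z)\xi_j\|,\qquad\gamma(U)=\min_{z\in\T}\|(U-z)(N_j+1)^{-1}\|.$$
We say that $U$ is normalized if $\inpr{U\xi_j}{\xi_j}\geq0$.
In that case put $y(U)=(1-e_j)U\xi_j$, so that
$$a(U)-a(U)^2\leq\|y(U)\|\leq a(U),\qquad (U-1)\xi_j=y(U)+O(a(U)^2).$$
Composing $U$ with the plane rotation that takes $U\xi_j$ back to $\xi_j$, we obtain a unitary $\hat U$ with $\hat U\xi_j=\xi_j$ and $\|U-\hat U\|=a(U)$.
Let $\delta(U)\leq2$ be the least constant such that
$$\|(\hat U-1)\psi\|\leq\delta(U)\|N_j\psi\|\quad\text{for all }\psi\text{ in the domain of }N_j.$$
It suffices to test this on $\psi\perp\xi_j$.
For general $U$ we define $y(U)$ and $\delta(U)$ using a normalized scalar multiple.
We have
\begin{equation}\label{sizes}
a(U)\leq\gamma(U)\leq a(U)+\delta(U),\qquad\delta(U)\leq5\gamma(U).
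\end{equation}
For the last inequality, note that if $U$ is normalized then the optimal $z$ for $\gamma(U)$ satisfies $|z-1|\leq2\gamma(U)$, and that $\|(N_j+1)\psi\|\leq2\|N_j\psi\|$ for $\psi\perp\xi_j$.

\begin{lemma}\label{step}
Let $U$ be a unitary on $H_{j+1}$, with $a=a(U)$, $\delta=\delta(U)$ and $y=y(U)$.
Then the unitary $U\ot U$ on $H_j$ satisfies
\begin{itemize}
\item[(i)] $a(U\ot U)\leq\sqrt2\,a+C\ep_j(a+\delta)$,
\item[(ii)] $\delta(U\ot U)\leq(1+C\ep_j)\delta+Ca$,
\item[(iii)] $\|y(U\ot U)-y\ot\xi_{j+1}-\xi_{j+1}\ot y\|\leq C\ep_j(a+\delta)+Ca^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $U$ is normalized.
Write $\xi=\xi_{j+1}$, $V=U\ot U$ and $G=|\hat U-1|$.
From $G^2\leq\delta^2N_{j+1}^2$ we get $G\leq\delta N_{j+1}$, because the square root is operator monotone.
Since $|zz'-1|\leq|z-1|+|z'-1|$ on $\T$, the spectral theorem gives
$$|\hat U\ot\hat U-1|^2\leq G^2\ot1+2G\ot G+1\ot G^2\leq\delta^2\tilde N_j^2.$$
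Therefore
\begin{equation}\label{tensor}
\|(V-1)\psi\|\leq\delta\|\tilde N_j\psi\|+2a\|\psi\|.
\end{equation}
By Lemma \ref{bog}, the vector $\psi=\xi_j-\xi\ot\xi$ has $\|\psi\|\leq C\ep_j$ and $\|\tilde N_j\psi\|=\|\tilde N_j\xi_j\|\leq C\ep_j$.
Hence
\begin{equation}\label{onvac}
(V-1)\xi_j=(V-1)(\xi\ot\xi)+O(\ep_j(a+\delta)).
\end{equation}
With $c=\inpr{U\xi}{\xi}=1-a^2/2$, the main term has norm $(2-2c^2)^{1/2}\leq\sqrt2a$.
So $\|(V-1)\xi_j\|$ is bounded by the right-hand side $\mu$ of (i), which proves (i).

If $\bar zV$ is normalized, then $|z-1|\leq2\mu$.
For $\psi\perp\xi_j$, (\ref{tensor}) and Lemma \ref{bog},(ii) give
$$\|(\widehat{\bar zV}-1)\psi\|\leq(3\mu+2a)\|\psi\|+\delta(1+C\ep_j)\|N_j\psi\|,$$
which proves (ii).

Lastly $y(V)=\bar z(1-e_j)(V-1)\xi_j$, and dropping $\bar z$ costs at most $2\mu^2$.
Use (\ref{onvac}), the bound $\|e_j-e_{j+1}\ot e_{j+1}\|\leq C\ep_j$, and the identity
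$$(1-e_{j+1}\ot e_{j+1})(V-1)(\xi\ot\xi)=c(y\ot\xi+\xi\ot y)+y\ot y$$
to obtain (iii).
\end{proof}

Put $\ep^*_k=\sum_{l=0}^k(4/5)^{k-l}\ep_l$.
Then $\ep_k\leq\ep^*_k$ and $\sum_k\ep^*_k<\infty$.

\begin{lemma}\label{stable}
Let $U$ be a unitary on $H_k$, and put $a_0=2^{k/2}a(U)$ and $\gamma_0=2^{k/2}\gamma(U)$.
For $j_0\leq j\leq k$, the unitary $U_j=U^{\ot2^{k-j}}$ on $H_j$ satisfies
\begin{align*}
2^{j/2}a(U_j)&\leq C(a_0+\ep^*_k\gamma_0),\\
2^{j/2}\gamma(U_j)&\leq C(a_0+\ep^*_k\gamma_0+(4/5)^{k-j}\gamma_0).
\end{align*}
\end{lemma}

\begin{proof}
Let $\tilde a_l=2^{l/2}a(U_l)$, $\tilde\delta_l=2^{l/2}\delta(U_l)$ and $A=\max_{j\leq l\leq k}\tilde a_l$.
By Lemma \ref{step},
$$\tilde a_l\leq\tilde a_{l+1}+C\ep_l(\tilde a_{l+1}+\tilde\delta_{l+1}),\qquad\tilde\delta_l\leq\tfrac45\tilde\delta_{l+1}+C\tilde a_{l+1}.$$
The second inequality gives $\tilde\delta_l\leq5(4/5)^{k-l}\gamma_0+CA$.
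The first then gives $A\leq a_0+C\tau_{j_0}A+C\ep^*_k\gamma_0$.
We may assume $C\tau_{j_0}\leq1/2$, and both assertions follow, using (\ref{sizes}).
\end{proof}

\begin{prop}\label{weyl}
For every $v\in\C^n$ there is a gauge cocycle $W(t;v)$ whose value at $t=2^{-j}$ is the strong limit
$$W_j(v)=\lim_{k\to\infty}\exp(iX_k(v))^{\ot2^{k-j}}.$$
It satisfies $W(t;v/2)^2=W(t;v)$ and $P(t)W(t;v)P(t)=W(t;-v)=W(t;v)^*$.
As $j\to\infty$,
\begin{equation}\label{asymp}
\begin{split}
\|(W_j(v)-1)(N_j+1)^{-1}\|&=O(2^{-j/2}),\\
2^{j/2}(W_j(v)-1)\xi_j&=\zeta_j(v)+o(1).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Let $W^k_j=\exp(iX_k(v))^{\ot2^{k-j}}$ and $c^k_j=\inpr{W^k_j\xi_j}{\xi_j}$.
Since $P_j$ fixes $\xi_j$ and conjugates $W^k_j$ to its adjoint, $c^k_j$ is real.
By Lemma \ref{stable}, $|c^k_j|\geq0.9$ for all $k\geq j$ once $j$ is large, depending on $v$.
It is then positive, because $c^k_k=\cos(2^{-k/2}|v|)$ and $c^k_j=(c^k_{j+1})^2+O(\ep_j)$ for $j<k$.

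Consider $U=(W^k_k)^*W^{k+1}_k$.
Clearly $\|U-1\|\leq C_v2^{-k/2}$.
Expanding the exponentials and using (\ref{JW}), we get
$$a(U)\leq\|(X_{k+1}(v)\ot(1-P_{k+1}))\xi_k\|+C_v2^{-k}\leq C_v2^{-k/2}\ep_k,$$
since $1-P_{k+1}$ annihilates $\xi_{k+1}$.
Apply Lemma \ref{stable} to $U$, whose tensor powers are $(W^k_j)^*W^{k+1}_j$.
If $\|(W^{k+1}_j-zW^k_j)\xi_j\|\leq\mu$, then $|c^{k+1}_j-zc^k_j|\leq\mu$, and so $|z-1|\leq C\mu$.
We can therefore take $z=1$ in the conclusions:
\begin{align*}
\|(W^{k+1}_j-W^k_j)\xi_j\|&\leq C_v2^{-j/2}\ep^*_k,\\
\|(W^{k+1}_j-W^k_j)(N_j+1)^{-1}\|&\leq C_v2^{-j/2}(\ep^*_k+(4/5)^{k-j}).
\end{align*}
Both bounds are summable in $k$.
So $W^k_j$ converges strongly for large $j$, and hence for all $j$.
The adjoints correspond to $-v$ and also converge, so the limit is unitary.
Summing the bounds from $k=j$ gives (\ref{asymp}).
The algebraic identities hold for $W^k_j$ and pass to the limit, and $W_j(v)=W_{j+1}(v)\ot W_{j+1}(v)$.

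Tensor powers now define $W(t)=W(t;v)\in\cA(t)$ for dyadic rational $t$, and the cocycle relation holds.
Let $\|Z\|_\omega=\omega(Z^*Z)^{1/2}$.
By (\ref{asymp}) and Lemma \ref{vacuum}, $\|W_j(v)-1\|_\omega=O(2^{-j/2})$.
The state $\omega$ is $\alpha$-invariant, and $\|U_1U_2-1\|_\omega\leq\|U_1-1\|_\omega+\|U_2-1\|_\omega$ for unitaries.
The binary expansion of $t$ therefore gives $\|W(t)-1\|_\omega=O(t^{1/2})$, and $W(t)\to1$ strongly as $t\to0$ by (\ref{tail}).
The map $(t,Z)\mapsto\alpha_t(Z)$ is jointly strongly continuous on bounded sets, and
$$W(t+h)-W(t)=W(t)(\alpha_t(W(h))-1).$$
So $W$ and $W^*$ are uniformly strongly continuous on bounded sets of dyadic rationals, and $W$ extends to a gauge cocycle.
\end{proof}

\begin{theorem}\label{small}
Let $U_j$ be unitaries on $H_j$, defined for large $j$, such that $U_j=U_{j+1}\ot U_{j+1}$ and $\gamma(U_j)\to0$.
Then there is $v\in\C^n$ such that $U_j\in\T W_j(v)$ for all these $j$.
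It is determined by $2^{j/2}y(U_j)=\zeta_j(v)+o(1)$.
\end{theorem}

\begin{proof}
Let $a_j=a(U_j)$ and $\delta_j=\delta(U_j)$.
Both tend to $0$ by (\ref{sizes}).
We first show that they are $O(2^{-j/2})$.
Lemma \ref{step},(iii) gives
\begin{equation}\label{down}
(\sqrt2-Ca_{j+1}-C\ep_j)a_{j+1}\leq a_j+C\ep_j\delta_{j+1}.
\end{equation}
For large $j$ the factor on the left exceeds $1.3$.
As $\delta_j\leq2$ and $\sum\ep_j<\infty$, the sums $A_j=\sum_{l\geq j}a_l$ are finite.
Iterating Lemma \ref{step},(ii) and using $\delta_k\to0$, we obtain $\delta_j\leq CA_{j+1}$.
Summing (\ref{down}) from $j$ on now gives
$$1.3A_{j+1}\leq A_j+C\tau_jA_{j+1}.$$
Hence $1.2A_{j+1}\leq A_j$ for large $j$, which means $A_{j+1}\leq5a_j$.
It follows that $\delta_j\leq Ca_j$, and (\ref{down}) becomes
$$(\sqrt2-Ca_{j+1}-C\ep_j)a_{j+1}\leq a_j$$
with a new constant.
Since $a_j$ and $\ep_j$ are summable, $a_j$ and $\delta_j$ are $O(2^{-j/2})$.

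By Lemma \ref{step},(iii), the vectors $\chi_j=2^{j/2}y(U_j)$ satisfy the hypothesis of Lemma \ref{addit}.
So $\chi_j=\zeta_j(v)+o(1)$ for some $v$.
Put $V_k=W_k(v)^*U_k$.
By (\ref{asymp}) we have $a(V_k)=o(2^{-k/2})$ and $\gamma(V_k)=O(2^{-k/2})$.
Since $V_j=V_k^{\ot2^{k-j}}$, letting $k\to\infty$ in Lemma \ref{stable} gives $\gamma(V_j)=0$.
Thus $V_j$ is a scalar.
\end{proof}

\section{Classification}\label{classification}

Let $\Phi$ and $\Psi$ be admissible symbols of sizes $n$ and $n'$, with product systems $E$ and $E'$.
The first two lemmas do not use the Dini condition.

\begin{lemma}\label{even}
Let $V_j:H'_j\to H_j$ be unitaries, defined for large $j$, with $V_j=V_{j+1}\ot V_{j+1}$ and $V_jP'_jV_j^*=P_j$.
Then there is $u\in\cO(\Psi,\Phi)$ such that $V_jX'_j(f)V_j^*=X_j(uf)$.
\end{lemma}

\begin{proof}
The fields $Y_j(f)=V_jX'_j(f)V_j^*$ anticommute with $P_j$ and satisfy (\ref{JW}) with the same $P$ as the fields $X_j$.
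For $v\in\C^n$ and $v'\in\C^{n'}$, put $B_j=\{X_j(v),Y_j(v')\}$.
Then $B_j$ commutes with $P_j$, and
$$B_j=B_{j+1}\ot1+1\ot B_{j+1},\qquad\|B_j\|\leq2^{1-j}|v||v'|.$$
Cut $f\in\fh_j$ into $2^{k-j}$ pieces $f_w\in\fh_k$.
By (\ref{JW}),
$$\|[B_j,X_j(f)]\|\leq\sum_w\|[B_k,X_k(f_w)]\|\leq2^{2-k}|v||v'|\,2^{(k-j)/2}\|f\|,$$
which tends to $0$ as $k\to\infty$.
So $B_j$ is a scalar, and $B_j=2^{1-j}(v,uv')$ for a real linear map $u$ independent of $j$.

The operator $Z_j=Y_j(v')-X_j(uv')$ anticommutes with every $X_j(v)$.
By (\ref{JW}) it then anticommutes with $X_j(f)$ for all dyadic step functions $f$, and hence for all $f$.
By irreducibility $Z_j$ is a multiple of $P_j$.
It also anticommutes with $P_j$, so $Z_j=0$.
Using (\ref{JW}) again, we get $Y_j(f)=X_j(uf)$ for all $f$.
The CAR show that $u$ is isometric.
If $v$ is orthogonal to the range of $u$, then $X_j(v)$ anticommutes with the irreducible family $Y_j(f)$ and with $P_j$, so that $v=0$.
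Thus $u$ is surjective.

The Fock representations for $J_j$ and $uJ'_ju^*$ are now unitarily equivalent, so $uJ'_j-J_ju$ is a Hilbert--Schmidt operator.
Lemmas \ref{vacuum} and \ref{L2} give $u\in\cO(\Psi,\Phi)$.
\end{proof}

\begin{lemma}\label{quasifree}
For every $u\in\cO(\Psi,\Phi)$ there is an isomorphism $V^u:E'\to E$ which carries $X'(t;f)$ to $X(t;uf)$ and $P'(t)$ to $P(t)$.
\end{lemma}

\begin{proof}
For small $t$, Lemmas \ref{L2} and \ref{vacuum} show that $uJ'(t)-J(t)u$ is a Hilbert--Schmidt operator.
So there is a unitary $V(t)$, unique up to a phase, carrying $X'(t;f)$ to $X(t;uf)$.
It carries $P'(t)$ to $\pm P(t)$.
According as the sign at $t/2$ is $+$ or $-$, formula (\ref{JW}) shows that $V(t)$ is a multiple of $V(t/2)\ot V(t/2)$ or of $V(t/2)P'(t/2)\ot V(t/2)$.
In both cases the sign at $t$ is $+$.
By (\ref{JW}), tensor products now give such a unitary $V(t)$ for every $t>0$, and
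$$V(s)\ot V(t)=z(s,t)V(s+t),\qquad z(s,t)\in\T.$$

For $t\leq t_0$, the map $\pi_t=\mathrm{Ad}\,V(t):\cA'(t)\to\cA(t)$ is the restriction of $\pi_{t_0}$.
So for Borel sections $S_1,S_2$ of $E'$ and $T_1,T_2$ of $E$, the function
$$\inpr{V(t)S_1}{T_1}\overline{\inpr{V(t)S_2}{T_2}}=\inpr{\pi_t(S_1S_2^*)T_2}{T_1}$$
is Borel in $t$.
Normalize $V(t)$ so that its first non-zero matrix coefficient, with respect to Borel orthonormal bases, is positive.
Then $V$ and $z$ are Borel.
Every Borel multiplier on $(0,\infty)$ is the coboundary of a Borel function (\cite[Section 3.4]{Arv}), so a further change of phases makes $z=1$.
\end{proof}

We fix one such $V^u$ for each $u$.

\begin{theorem}\label{main}
Let $\Phi$ be a Dini symbol and let $\Psi$ be any admissible symbol.
Then $\alpha^\Phi$ and $\alpha^\Psi$ are cocycle conjugate if and only if $\cO(\Psi,\Phi)$ is non-empty.
In that case $\Psi$ is a Dini symbol of the same size as $\Phi$, and every isomorphism $V:E'\to E$ is of the form
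$$V(t)=e^{i\mu t}\,W(t;v)\,V^u(t),\qquad\mu\in\R,\ v\in\C^n,\ u\in\cO(\Psi,\Phi).$$
\end{theorem}

\begin{proof}
The condition is sufficient by Lemma \ref{quasifree}.
Conversely, let $V$ be an isomorphism, and use it to identify $E'$ with $E$.
By Lemma \ref{vacua}, $\Psi$ is a Dini symbol.
By Proposition \ref{sectors}, the unitaries $R_j=P_jP'_j$ satisfy the hypothesis of Theorem \ref{small}.
So $R_j=z_jW_j(-2v)$ for some $v\in\C^n$ and $z_j\in\T$.
Conjugation by $P_j$ inverts both $R_j$ and $W_j(-2v)$.
Hence $z_j=\pm1$, and $z_j=z_{j+1}^2=1$.
Proposition \ref{weyl} now gives
$$P'_j=P_jW_j(-v)^2=W_j(v)P_jW_j(v)^*.$$
Thus the isomorphism $W(t;v)^*V(t)$ satisfies the hypothesis of Lemma \ref{even}, and we obtain $u\in\cO(\Psi,\Phi)$.
By irreducibility, the gauge cocycle $W(t;v)^*V(t)V^u(t)^*$ is a scalar at $t=2^{-j}$ for large $j$.
It is then a scalar for all dyadic rational $t$, and by continuity it equals $e^{i\mu t}$ for some $\mu$.
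\end{proof}

The set $K_\Phi=\cO(\Phi,\Phi)$ is a subgroup of $O(2n)$.
It is closed, being the intersection of $O(2n)$ with a linear subspace.

\begin{theorem}\label{gauge}
Let $\Phi$ be a Dini symbol of size $n$.
There is a symplectic form $\sigma$ on the real vector space $\C^n$ such that
$$W(t;v)W(t;v')=e^{it\sigma(v,v')}W(t;v+v').$$
The cocycles $e^{i\mu t}W(t;v)$ form a normal subgroup of the gauge group of $\alpha^\Phi$, isomorphic to the Heisenberg group of dimension $2n+1$.
The quotient is $K_\Phi$, and $V^u$ conjugates $W(\cdot\,;v)$ to $W(\cdot\,;uv)$.
\end{theorem}

\begin{proof}
Write $W=W_j(v)$ and $W'=W_j(v')$.
By (\ref{asymp}), $\gamma(WW')\to0$ and $(W-1)(W'-1)\xi_j=o(2^{-j/2})$.
Therefore $2^{j/2}y(WW')=\zeta_j(v+v')+o(1)$.
Theorem \ref{small} and continuity give the displayed relation for some real number $\sigma(v,v')$.
The vacuum expectations of the operators $W_j(\cdot)$ are real and tend to $1$.
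Taking the imaginary part of the vacuum expectation of the relation, and using (\ref{asymp}), we find
$$\sigma(v,v')=\lim_{j\to\infty}\IM\inpr{\zeta_j(v)}{\zeta_j(v')}.$$
So $\sigma$ is bilinear and alternating.
Lemma \ref{addit} applied to $i\zeta_j(v)$ gives $v'$ with $\zeta_j(v')=i\zeta_j(v)+o(1)$, and then $\sigma(v,v')=-|v|^2$.
Thus $\sigma$ is non-degenerate.

The action of $V^u$ on the $W(\cdot\,;v)$ is clear from their definition.
If $e^{i\mu t}W(t;v)=V^u(t)$, then $W(t;v)$ commutes with $P(t)$.
This forces $W(t;v)=W(t;-v)$, so $v=0$ by (\ref{asymp}), and then $u=1$.
The remaining assertions follow from Theorem \ref{main}.
\end{proof}

\begin{remark}
A constant symbol is a Dini symbol with $K_\Phi\cong U(n)$.
In this case Theorem \ref{gauge} recovers Arveson's gauge group of the type I flow of index $n$, and Theorem \ref{main} recovers the type I criterion of \cite{IS2}.
In general, the two theorems show that the size $n$ is an index for these flows which remains meaningful in type III.
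\end{remark}

Lemmas \ref{even} and \ref{quasifree} show, for all admissible symbols, that a parity preserving isomorphism exists if and only if $\cO(\Psi,\Phi)\neq\emptyset$.
The following question remains open.

\begin{problem}
Does the criterion of Theorem \ref{main} hold when neither symbol is a Dini symbol?
\end{problem}

\section{Examples}

\begin{lemma}\label{smooth}
A $C^1$ symbol with $\|\Phi'(\lambda)\|\leq C(1+|\lambda|)^{-1-s}$ for some $s>0$, and with the same limit at $\pm\infty$, is a Dini symbol.
\end{lemma}

\begin{proof}
We may assume $s<1/2$.
Note that $\|\Phi(\lambda)-\Phi(\infty)\|\leq C(1+|\lambda|)^{-s}$.
Treating $|p|\leq2|h|$ and $|p|>2|h|$ separately, we get
$$\int\|\Phi(p+h)-\Phi(p)\|_2^2\,dp\leq C\min(h^2,|h|^{1-2s}).$$
So $\Phi$ is admissible.
By the Plancherel theorem the left-hand side is a constant multiple of $\int|e^{ihx}-1|^2\|\varphi(x)\|_2^2dx$.
Averaging over $0<h<1/r$ gives $\int_{|x|>r}\|\varphi(x)\|_2^2dx\leq Cr^{2s-1}$ for $r\leq1$.
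Integrating in $r$, we obtain $\eta(r)\leq Cr^{2s}$.
\end{proof}

Let $\mathcal P$ be the set of even non-negative $C^1$ functions $\theta$ which vanish at infinity and satisfy $|\theta'(\lambda)|\leq C(1+|\lambda|)^{-1-s}$ for some $C,s>0$.
For $\theta\in\mathcal P$, let $\alpha^\theta$ be the Toeplitz CAR flow of the symbol (\ref{powers}).

\begin{theorem}
For $\theta_1,\theta_2\in\mathcal P$, the flows $\alpha^{\theta_1}$ and $\alpha^{\theta_2}$ are cocycle conjugate if and only if $\theta_1-\theta_2\in L^2(\R)$.
If $\theta\in\mathcal P$ is not square integrable, then the gauge group of $\alpha^\theta$ is an extension of $SU(2)$ by the Heisenberg group of dimension $5$.
\end{theorem}

\begin{proof}
The symbols are Dini symbols by Lemma \ref{smooth}.
We have
$$i(1-2\Phi_\theta)=\cos\theta\,I_1+\sin\theta\,I_2,\quad
I_1=\begin{pmatrix}0&-i\\-i&0\end{pmatrix},\quad I_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
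Here $I_1$ and $I_2$ are anticommuting complex structures on $\C^2=\R^4$.
Since $\theta$ is even, the multipliers $\cos\theta$ and $\sin\theta$ commute with every real linear map of $\C^2$.
Hence $u\in O(4)$ belongs to $\cO(\Phi_{\theta_2},\Phi_{\theta_1})$ if and only if
$$\cos\theta_2\,uI_1-\cos\theta_1\,I_1u+\sin\theta_2\,uI_2-\sin\theta_1\,I_2u\in L^2(\R).$$
If $\theta_1-\theta_2\in L^2$, this holds with $u=1$.
Conversely, suppose that it holds for some $u$.
The limit at infinity gives $uI_1=I_1u$.
Taking the part that anticommutes with $I_1$, we get
$$\sin\theta_2\,uI_2-\sin\theta_1\,I_2u\in L^2(\R).$$
Comparing norms gives $|\sin\theta_1|-|\sin\theta_2|\in L^2$.
As the $\theta_i$ are non-negative and vanish at infinity, $\theta_1-\theta_2\in L^2$.

If $\theta_1=\theta_2\notin L^2$, the last display forces $uI_2=I_2u$.
So $K_{\Phi_\theta}$ is the commutant of the quaternions in $O(4)$, which is $SU(2)$.
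Theorems \ref{main} and \ref{gauge} complete the proof.
\end{proof}

In particular, the flows with $\theta(\lambda)=c(1+\lambda^2)^{-\nu}$, where $c>0$ and $0<\nu\leq1/4$, are cocycle conjugate only when both parameters agree.
Terms of lower order are detected as well.
The functions
$$(1+\lambda^2)^{-1/5}+c(1+\lambda^2)^{-1/4},\qquad c\geq0,$$
are all asymptotic to Powers' function, yet they give mutually non-cocycle conjugate $E_0$-semigroups of type III.
The same is true of the symbols obtained by adding zero blocks of different sizes to Powers' symbol.

\end{document}
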